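# Arbitrary Non-minimal Couplings, Holst Action and Black Hole Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chern–Simons description of a weak isolated horizon (WIH) is extended from the coupling $f(\phi)R$ to all smooth covariant Lagrangians for a metric and scalar fields in four dimensions. For each such theory we construct a Holst action with the same solutions. We then show, with no symmetry assumption, that the horizon term of its symplectic structure can be taken to be that of a $U(1)$ Chern–Simons theory. The level is the Wald entropy divided by $\pi\gamma$. For non-degenerate $f(\mathrm{Riemann})$ theories the corresponding flux is a real Ashtekar–Barbero variable. For the coupling $f(\phi)R$ we also derive, on rotating horizons, the boundary condition on $\phi$ which is usually postulated.

## I. Introduction

If general relativity is a low energy limit, its action should be corrected by higher powers of the curvature and by couplings of the curvature to other fields. The entropy of a black hole is then given by Wald's formula [4]. A microscopic account of the entropy ought to reproduce this formula for every such correction.

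In the loop approach, the horizon states are those of a Chern–Simons theory whose level is proportional to the area [3]. The Lagrangian

$$\mathcal L_0=\frac{f(\phi)R}{16\pi G}-\frac12(\nabla\phi)^2-V(\phi),\qquad f>0, \tag{1.1}$$

was studied in [2]. Chatterjee [1] gave it an action of the Holst type [5]. For spherical horizons of area $\mathcal A$, on which $\phi$ is constant, he obtained the level $f(\phi)\mathcal A/4\pi G\gamma$. Here $\gamma$ is the Barbero–Immirzi parameter and $\hbar=1$.

Later work went in two directions. In general relativity, spherical symmetry was removed in [6, 7], and $SU(2)$ formulations were given in [8]. Beyond general relativity, Bodendorfer and Neiman [9] observed that the flux conjugate to the connection should measure Wald entropy. They realised this for Lovelock gravity, under the restriction $D_{[a}K_{b]c}=0$ on the extrinsic curvature of the slices, and left general Lagrangians open. Horizon Lorentz charges have recently been related to the entropy for (1.1) [10] and for Lovelock gravity [11]. The extension to arbitrary covariant Lagrangians is posed as a problem in [11].

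The aim of this paper is to treat the general Lagrangian. We shall show that every theory in the class of Section II has a Holst action whose horizon Chern–Simons theory has the level

$$k=\frac{\mathcal S}{\pi\gamma}, \tag{1.2}$$

where $\mathcal S$ is the Wald entropy. The result is exact in the couplings. The horizon may be distorted, rotating or extremal, and the scalar fields may vary over it. We shall also give, for every such theory, a first order action whose boost charge is $\mathcal S/2\pi$.

Three steps are needed. First, replacing the Riemann tensor by the curvature of an independent connection generally changes a higher curvature theory, so the action must be built differently. Secondly, the symplectic flux through the horizon must be computed for a Lagrangian with any number of derivatives. Thirdly, one needs a horizon connection whose curvature is the entropy density. For this last step we adapt the construction of Beetle and Engle [7].

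The paper is arranged as follows. Section II gives the boundary conditions and the zeroth law. Section III constructs the action and its symplectic structure. Section IV treats the first law and the Lorentz charges. Section V derives (1.2) and the connection variables.

## II. Weak Isolated Horizons

The fields are a metric of signature $(-,+,+,+)$, with volume form $\epsilon$, and finitely many scalars $\phi$. A tensor will be called *covariant* if it is a finite sum of contracted products of $g$, $\epsilon$, $\nabla^jR_{abcd}$ and $\nabla^j\phi$, with coefficients that are smooth functions of finitely many scalars formed in the same way. The Lagrangian is $L=\mathcal L\,\epsilon$, where $\mathcal L$ is any covariant scalar. All fields are smooth up to the horizon.

We use the following results of Iyer and Wald ([4], Lemma 3.1, Proposition 4.1 and the variation of the Noether current). Let $P^{abcd}$ be $16\pi G$ times the Euler–Lagrange derivative of $\mathcal L$ with respect to $R_{abcd}$, treated as an independent field. It has the symmetries of the Riemann tensor. On solutions $\delta L=d\theta$, where $\theta_{bcd}=\theta^a\epsilon_{abcd}$ and

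$$\theta^a=\frac{1}{8\pi G}P^{abcd}\nabla_d\delta g_{bc}+\sum_\Phi Y^a_\Phi\cdot\delta\Phi . \tag{2.1}$$

The sum is over $g$ and finitely many of the $\nabla^jR_{abcd}$ and $\nabla^j\phi$. The Noether charge of a vector field $\xi$ is

$$(Q_\xi)_{ef}=-\frac1{16\pi G}\epsilon_{abef}P^{abcd}\nabla_c\xi_d+U_{efc}\,\xi^c . \tag{2.2}$$

The tensors $Y_\Phi$ and $U$ are covariant. On the space of solutions, the current $J(\delta_1,\delta_2)=\delta_1\theta(\delta_2)-\delta_2\theta(\delta_1)$ is closed, and

$$J(\delta,\mathcal L_\xi)=d(\delta Q_\xi-\iota_\xi\theta), \tag{2.3}$$

where $\mathcal L_\xi$ is the Lie derivative and $\xi$ is not varied. Let $\mathcal T$ be the finite set of tensors $\nabla^jR_{abcd}$ and $\nabla^j\phi$ that occur in $P$, $\nabla P$, $\theta$ or $Q$.

Consider a null surface $\Delta$ with null normal $\ell$. Complete $\ell$ to a frame $(\ell,n,e_2,e_3)$, with $n$ null, $\ell\cdot n=-1$, and $e_2,e_3$ orthonormal and orthogonal to both. Give weight $1$ to $\ell$, weight $0$ to the other tangent vectors, and weight $-1$ to transverse vectors. A tensor with lowered indices is *aligned* if it vanishes on every list of vectors of positive total weight. Equivalently, its frame components with more $\ell$'s than $n$'s vanish.

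The tensors $g$ and $\epsilon$ are aligned. Products and contractions of aligned tensors are aligned, because $g^{-1}=-\ell\otimes n-n\otimes\ell+e_A\otimes e_A$ inserts pairs of weight zero. Here $A=2,3$.

We call $\Delta$ a *weak isolated horizon* if:

1. $\Delta\cong S^2\times\mathbb R$, with $\ell=\partial_v$ and spherical cuts $S_v$.
2. $\nabla_X\ell=\omega(X)\ell$ for all tangent $X$, and $\mathcal L_\ell\omega=0$.
3. The field equations hold on $\Delta$.
4. The Ricci tensor and the members of $\mathcal T$ are aligned.

The first part of condition 2 says that the expansion and shear vanish. The induced metric $q$ and its area form ${}^2\epsilon$ are therefore independent of $v$. For (1.1) we have $\mathcal T=\{\phi,\nabla\phi\}$, and the field equations reduce condition 4 to $\mathcal L_\ell\phi=0$. The definition is then that of [1, 2].

In any theory, condition 4 holds on a bifurcate Killing horizon with invariant scalars. Indeed, a component of positive weight in a Lie dragged frame is constant along each generator, and it tends to zero at the bifurcation surface. For alignment on the WIHs of general relativity, see [12]. We assume no Killing field.

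For tangent $X,Y$, condition 2 gives $R(X,Y)\ell=d\omega(X,Y)\,\ell$. Taking the trace and writing $\kappa=\omega(\ell)$, we find

$$R_{ab}\ell^aX^b=d\omega(\ell,X)=-X(\kappa). \tag{2.4}$$

By condition 4, the surface gravity $\kappa$ is constant. This is the zeroth law, and $\kappa=0$ is allowed.

The Wald entropy is given by

$$s=-2P(\ell,n,\ell,n),\qquad \mathbf s=s\;{}^2\epsilon,\qquad \mathcal S=\frac1{4G}\oint_{S_v}\mathbf s . \tag{2.5}$$

Since $P$ is aligned, $s$ does not depend on the choice of $n$. It is also unchanged when $\ell$ and $n$ are rescaled inversely. Choosing the pair parallel along a generator gives $\ell(s)=-2(\nabla_\ell P)(\ell,n,\ell,n)=0$. Thus $\mathbf s$ is independent of $v$. For (1.1), $P^{abcd}=f\,g^{a[c}g^{d]b}$ and $s=f$.

### The condition on the scalar field

In [1, 2, 10] the condition $\mathcal L_\ell\phi=0$ is postulated, because (1.1) violates the energy conditions. We now determine how much of it follows from conditions 1–3, assuming that $v$ ranges over all of $\mathbb R$. We allow a general kinetic term $-Z(\phi)(\nabla\phi)^2/16\pi G$. The case (1.1) is $Z=8\pi G$.

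The metric equation is $fR_{ab}=\nabla_a\nabla_bf+Z\nabla_a\phi\nabla_b\phi+(\text{scalar})\,g_{ab}$. Contract it with $\ell$, pull it back and use (2.4). With a dot for $\partial_v$, this gives

$$-f\,d\kappa=d\dot f-\dot f\,\omega+Z\dot\phi\,d\phi . \tag{2.6}$$

Condition 2 gives $\dot\kappa=0$. Where $\dot f\neq0$, divide (2.6) by $\dot f=f'\dot\phi$ and apply $d$:

$$d\omega=d(f/\dot f)\wedge d\kappa . \tag{2.7}$$

Suppose that $d\kappa\ne0$ along some generator, and let $I$ be a maximal interval of it on which $\dot f\neq0$. Contracting (2.7) with $\ell$ gives $\partial_v(f/\dot f)=-1$. Hence $f=c/|v-v_0|$ on $I$, with $c>0$. At a finite end point of $I$ the derivative $\dot f$ would have to tend to zero, which it does not. So $I=\mathbb R$, and $f$ is singular at $v_0$, a contradiction.

Therefore $\dot f=0$ on the open set where $d\kappa\neq0$. On that set the $\ell$ component of (2.6) gives $Z\dot\phi^2=0$, and then (2.6) gives $d\kappa=0$. The set is thus empty. It now follows from (2.7) that $\dot f\,d\omega=0$ everywhere.

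If $f'$ has no zero, (2.6) becomes $d\dot f=\dot f\,(\omega-Z\,d\phi/f')$. This is a linear homogeneous equation along every curve in $\Delta$, so $\dot f$ vanishes everywhere or nowhere. If instead $d\omega\ne0$ on a dense set, then $\dot f=0$ and $Z\dot\phi^2=0$ everywhere. We have shown:

*For the coupling $f(\phi)R$, the zeroth law needs no condition on $\phi$. If $f'\neq0$ and the horizon rotates anywhere ($d\omega\not\equiv0$), then $\mathcal L_\ell\phi=0$ on all of $\Delta$. The same holds if $d\omega\ne0$ on a dense set and $f'$ and $Z$ have no common zero.*

Rotation cannot be dropped from this statement. Take $f=\phi^2$, a constant $Z>0$, and $p=2/(4+Z)$. The de Sitter metric $-dT^2+e^{2HT}d\mathbf x^2$ with $\phi=e^{pHT}$ solves the field equations for $8\pi GV=H^2(3+6p-Zp^2/2)\phi^2$. Its Killing horizon, generated by $\partial_T-Hx^i\partial_i$, satisfies conditions 1–3, and yet $\dot\phi\neq0$. A similar role of rotation was found for stealth fields on the BTZ black hole [13].

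## III. Holst Action for Arbitrary Couplings and WIH

Let $e^I$ be a co-tetrad and $A^{IJ}$ a Lorentz connection with curvature $F^{IJ}$. Take $\epsilon_{0123}=1$ and $(\star X)_{IJ}=\frac12\epsilon_{IJ}{}^{KL}X_{KL}$. Put

$$\Sigma_{IJ}=\tfrac12\epsilon_{IJKL}\,e^K\wedge e^L,\qquad B_{IJ}=P_{IJ}{}^{KL}\Sigma_{KL}.$$

Let $f$ be any nowhere vanishing covariant scalar. One may always take $f=1$, and for (1.1) we take $f(\phi)$. For real $\gamma\neq0$, define

$$\Pi=\tau f\,\Sigma+\frac1\gamma\star B . \tag{3.1}$$

We choose the scalar $\tau$ so that $D_A\Pi=0$ determines $A$. The linear part of this equation is the map $T_\Pi:X\mapsto[X\wedge\Pi]$, from Lie algebra valued one-forms to three-forms. Both spaces have dimension 24. As in the Palatini theory, $T_\Sigma$ is invertible. Also $T_{\star\Pi}=T_\Pi\,\star$ and $\star^2=-1$. Therefore

$$\det\big(T_\Sigma^{-1}T_{\Pi/f}\big)=(\tau^2+\gamma^{-2})^{12}+\sum_{j=0}^{23}b_j\tau^j , \tag{3.2}$$

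where the $b_j$ are Lorentz invariant polynomials in $P/f$ which vanish when $B=f\Sigma$. We set

$$\tau=1+6\sum_j b_j^2 .$$

Since $|b|\le\frac1{24}+6b^2$, we have $\sum|b_j|\le\tau$. As $\tau\geq1$, the sum in (3.2) is at most $\tau^{24}$ in modulus, so the determinant is positive. Hence there is exactly one connection $\mathring A(e,\phi)$ with $\mathring D\Pi=0$. It is smooth, local and Lorentz covariant.

The Holst Lagrangian of the theory is

$$L_H(e,A,\phi)=\frac{\Pi_{IJ}\wedge F^{IJ}(A)}{16\pi G}+\left[L-\frac{\Pi_{IJ}\wedge F^{IJ}(\mathring A)}{16\pi G}\right]. \tag{3.3}$$

The bracket depends only on $g$ and $\phi$. Variation of $A$ gives $D_A\Pi=0$, so $A=\mathring A$. With $C=A-\mathring A$, we can also write

$$L_H=L+\frac1{16\pi G}\Big[d(\Pi_{IJ}\wedge C^{IJ})+\Pi_{IJ}\wedge C^I{}_K\wedge C^{KJ}\Big]. \tag{3.4}$$

The last term has no first variation at $C=0$. *The solutions of $L_H$ are therefore exactly those of $L$, with $A=\mathring A$, for every $\gamma$.*

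For (1.1) we have $\tau=1$, and $\mathring A$ is the spin connection of $\sqrt f\,e^I$. The algebraic Bianchi identity and the conformal transformation of $R$ give

$$\Pi_{IJ}\wedge F^{IJ}(\mathring A)=\Big[fR+\frac{3(\nabla f)^2}{2f}-3\Box f\Big]\epsilon .$$

Up to a divergence, (3.3) is then the action of [1], including its kinetic coefficient $K(\phi)=1+3f'^2/(16\pi Gf)$.

### Tetrads and symplectic potential on $\Delta$

The phase space consists of the solutions for which a fixed inner boundary $\Delta$ is a WIH. On $\Delta$ we fix $v$, the vector $\ell^a$ and the covector $\ell_a$, as in [14]. Gaussian null coordinates bring any WIH to this form. Consequently $\ell^a\delta g_{ab}=0$ on $\Delta$.

We first evaluate $\ell_a\theta^a$. The weight argument is of the kind used for Killing horizons in [15]. Alignment is a linear condition which does not involve the metric, so each $\delta\Phi$ in (2.1) is aligned. The sum in (2.1) is then an aligned vector, and it does not contribute to $\ell_a\theta^a$.

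For the remaining term, put $\Xi(X;Y,Z)=Y_a\,\delta\Gamma^a_{bc}X^bZ^c$, which is symmetric in $X$ and $Z$. Then $P^{abcd}\nabla_d\delta g_{bc}=P^{abcd}\,\Xi_{b;cd}$. Varying $\nabla_X\ell^a=\omega(X)\ell^a$ and $\nabla_X\ell_a=\omega(X)\ell_a$ gives, for tangent $X$ and arbitrary $Y$,

$$\Xi(X;Y,\ell)=-\Xi(X;\ell,Y)=\delta\omega(X)\;\ell\cdot Y . \tag{3.5}$$

Expanding the index $b$ in the frame,

$$\ell_aP^{abcd}\,\Xi_{b;cd}=-P(\ell,n,\cdot,\cdot)\cdot\Xi(\ell;\cdot,\cdot)+P(\ell,e_A,\cdot,\cdot)\cdot\Xi(e_A;\cdot,\cdot).$$

We go through the possible entries in the last two slots of $P$.

- The entries $(n,e_B)$ multiply $\Xi(X;\ell,e_B)$ or $\Xi(X;e_B,\ell)$, which vanish by (3.5).
- All other entries of the second term vanish by alignment. So do the entries $(\ell,e_B)$ of the first.
- The entries $(e_B,e_C)$ of the first term multiply $\Xi(\ell;e_B,e_C)=\Xi(e_C;e_B,\ell)=0$.
- The entries $(\ell,n)$ and $(n,\ell)$ of the first term give $\frac s2[\Xi(\ell;n,\ell)-\Xi(\ell;\ell,n)]=-s\,\delta\kappa$.

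With the orientation $\epsilon=dv\wedge\ell\wedge{}^2\epsilon$, the pull-back of $\theta$ is $-(\ell_a\theta^a)\,dv\wedge{}^2\epsilon$. Writing $\triangleq$ for equality after pull-back to $\Delta$, we obtain

$$\theta\triangleq\frac{1}{8\pi G}\,\delta\kappa\;dv\wedge\mathbf s=\frac1{8\pi G}\,\mathbf s\wedge\delta\omega . \tag{3.6}$$

Next, we partially fix the Lorentz gauge by $\ell=(e_0+e_1)/\sqrt2$ on $\Delta$. The forms $e^2,e^3$ then pull back to a dyad for $q$. As usual, the dyad takes values in a fixed plane bundle of Euler number two. A variation of the tetrad has the form

$$\delta e^I=\Big(\vartheta^I{}_J+\tfrac12\delta g^I{}_J\Big)e^J,\qquad \vartheta^{IJ}=-\vartheta^{JI},$$

where $\delta g_{IJ}$ are the frame components of $\delta g_{ab}$. Our conditions imply $\vartheta^{IJ}\ell_J=0$. So $\vartheta$ is the sum of a rotation $\vartheta^{23}$ and a null rotation $\ell^{[I}z^{J]}$, with $z$ in the 2–3 plane.

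Since $\Pi$ is aligned, the null rotation drops out of the pull-back of $\Pi_{IJ}\vartheta^{IJ}$. Moreover $\Sigma_{23}=e^0\wedge e^1\triangleq0$ and $(\star B)_{23}=-B_{01}$. Alignment also gives $B_{01}\triangleq-2P_{0101}\,{}^2\epsilon=\mathbf s$. Hence

$$\Pi_{IJ}\vartheta^{IJ}\triangleq-\frac2\gamma\,\mathbf s\,\vartheta^{23}. \tag{3.7}$$

The auxiliary scalars $f$ and $\tau$ do not appear here.

### Variation of the action

Lorentz covariance gives $\delta\mathring A=-\mathring D\vartheta+\delta'\mathring A$, where $\delta'\mathring A$ involves only $\delta g$ and $\delta\phi$. From (3.4) and $\mathring D\Pi=0$, we have $\delta L_H=d\theta_H$ on solutions, with

$$\theta_H=\theta+\frac1{16\pi G}\Pi_{IJ}\wedge\big(\delta A^{IJ}-\delta'\mathring A^{IJ}\big). \tag{3.8}$$

This is $\Pi\wedge\delta A/16\pi G$ plus terms linear in $\delta g$ and $\delta\phi$. For (1.1) those terms reduce, up to a total variation, to the scalar field term $-K(\phi)\nabla^a\phi\,\delta\phi$ used in [1].

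Along the space of solutions $\delta A=\delta\mathring A$. Therefore

$$\theta_H=\theta-\frac{d(\Pi_{IJ}\vartheta^{IJ})}{16\pi G}\;\triangleq\;\frac1{8\pi G}\Big[\mathbf s\wedge\delta\omega+\frac1\gamma\, d(\mathbf s\,\vartheta^{23})\Big]. \tag{3.9}$$

The first equality generalises the relation between the tetrad and metric potentials of general relativity [16].

Consider variations that preserve the boundary conditions and vanish near the initial and final slices. The exact term in (3.9) integrates to zero. Also $\delta\mathbf s=0$ on $\Delta$, because $\mathbf s$ is independent of $v$. Adding $-\frac1{8\pi G}\int_\Delta\mathbf s\wedge\omega$ to the action thus cancels the horizon variation. It does not change the symplectic current.

### The symplectic structure

Let $M$ be a partial Cauchy surface which extends from a cut $S_v$ to infinity. As in [1], we assume fall-off conditions under which the integrals converge and no symplectic flux leaves through infinity. We also assume that the exact term in (3.9) does not contribute there.

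Let $\Omega_B$ be the integral over $M$ of the symplectic current of $\theta_H$. Below, $\delta$ acting on a phase space form denotes the exterior derivative. By (3.7) and (3.9),

$$\Omega_B=\int_MJ+\frac1{16\pi G}\,\delta\!\oint_{S_v}\Pi_{IJ}\vartheta^{IJ}=\int_MJ-\frac{\delta\alpha}{8\pi G\gamma},\qquad \alpha=\oint_{S_v}\mathbf s\,\vartheta^{23}. \tag{3.10}$$

Put $\psi=\kappa v$. From $dJ=0$, (3.6) and the zeroth law, two slices $M_\pm$ satisfy

$$\int_{M_+}J-\int_{M_-}J=-\frac1{2\pi}\,\delta\mathcal S\wedge(\delta\psi_+-\delta\psi_-).$$

The conserved symplectic structure is therefore

$$\Omega=\Omega_B+\frac{\delta\alpha}{8\pi G\gamma}+\frac{\delta\mathcal S\wedge\delta\psi}{2\pi}=\int_MJ+\frac{\delta\mathcal S\wedge\delta\psi}{2\pi}. \tag{3.11}$$

The last expression shows that it is independent of $\gamma$.

## IV. The First Law

We now check that $\mathcal S$ is the entropy on this phase space, following [4, 17]. Let $\varrho$ be a fixed rotational vector field on the cuts, independent of $v$. Near $\Delta$, in Gaussian null coordinates, take $t=c\,\partial_v-\Omega_t\varrho$. The constants $c$ and $\Omega_t$ may depend on the solution. The flow of $t$ preserves $\kappa$ and $\mathcal S$, so the last term of (3.11) does not contribute to $\Omega(\delta,\delta_t)$.

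For $\xi=\partial_v$, the term $U\cdot\xi$ in (2.2) has positive weight and pulls back to zero. This flow preserves both $\ell^a$ and $\ell_a$, so $\ell^a\nabla_{(a}\xi_{b)}=0$ on $\Delta$. Thus $n^c\ell^d\nabla_c\xi_d=-\ell^cn^d\nabla_c\xi_d=\kappa$. The components of $\nabla_c\xi_d$ with both indices tangent to $\Delta$ vanish, and so does $P(\ell,n,\ell,e_A)$. Together with (3.6), this gives

$$Q_\ell\triangleq\frac{\kappa\,\mathbf s}{8\pi G},\qquad \delta Q_\ell-\iota_\ell\theta\triangleq\frac{\kappa\,\delta\mathbf s}{8\pi G}.$$

The form $\iota_\varrho\theta$ pulls back to zero on $S_v$. Define $\mathcal J=-\oint_{S_v}Q_\varrho$, which is the angular momentum when $\varrho$ is a symmetry. Equation (2.3) now gives

$$\Omega(\delta,\delta_t)=\delta E_\infty-\frac{c\kappa}{2\pi}\,\delta\mathcal S-\Omega_t\,\delta\mathcal J,$$

where $E_\infty$ is the charge of $t$ at infinity. The flow is Hamiltonian exactly when there is a function $E_\Delta$ with

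$$\delta E_\Delta=\frac{c\kappa}{2\pi}\,\delta\mathcal S+\Omega_t\,\delta\mathcal J . \tag{4.1}$$

This is the first law, with surface gravity $c\kappa$.

### Lorentz charges

In this subsection we drop the gauge condition on the tetrad. The first equality in (3.10) does not use it. Let $\lambda^{IJ}$ be a field independent Lorentz generator which vanishes near infinity. It leaves $g$, $\phi$ and the one-form $\oint\Pi_{IJ}\vartheta^{IJ}$ invariant. Cartan's formula then gives

$$\Omega_B(\delta,\delta_\lambda)=\delta H_\lambda,\qquad H_\lambda=\frac1{16\pi G}\oint_{S_v}\Pi_{IJ}\lambda^{IJ}. \tag{4.2}$$

In an adapted frame, the rotation $\lambda^{23}=1$ has the charge $-\mathcal S/2\pi\gamma$.

Now replace $\Pi$ in (3.3) by

$$\Pi'_{IJ}=-\gamma(\star\Pi)_{IJ}=B_{IJ}+\gamma\tau f\,e_I\wedge e_J .$$

The connection $\mathring A$ is the same, so the solutions are again those of $L$. Since $\Pi'_{01}\triangleq\mathbf s$, the boost $\lambda^{01}=1$ has the charge $\mathcal S/2\pi$. Thus *every theory in our class has a first order action whose horizon boost charge is the Wald entropy divided by $2\pi$.* This answers the question of [11] for these four-dimensional theories.

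For (1.1), a single action gives both charge densities. This is impossible in general, as the following example shows. Take $16\pi G\mathcal L=R+\eta\,\mathcal G$, where $\mathcal G$ is the Gauss–Bonnet scalar and $\eta\neq0$ is constant. Kerr is a solution, and $s=1+4\eta\mathcal K$, where $\mathcal K$ is the Gauss curvature of $q$.

Suppose that some covariant $\Pi$, smooth at flat space, had $\Pi_{01}+i\Pi_{23}\triangleq(1-i/\gamma)\,\mathbf s$. Expand in the inverse Kerr mass at fixed dimensionless spin. The second order term of $\Pi$ is linear in the Weyl tensor $\mathcal W$, and so is a constant combination of $\mathcal W$ and its dual. Since $\mathcal W_{2323}=\mathcal K$ on the horizon, we would have

$$z\,(\mathcal W_{0123}+i\mathcal K)=4\eta\,(1-i/\gamma)\,\mathcal K$$

for a complex constant $z\neq0$. Then $\mathcal W_{0123}$ would be proportional to $\mathcal K$. On a rotating Kerr horizon, however, the former is non-zero and odd under equatorial reflection, while the latter is even.

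## V. Generic Horizons and Chern–Simons Symplectic Structure

We return to the action (3.3) and the gauge of Section III. We restrict the phase space to a fixed value $\mathcal S\neq0$, and write $a=4G\mathcal S=\oint\mathbf s$. The shape, the rotation, the surface gravity and the scalar fields all remain free.

Let $\Gamma$ be the spin connection of the dyad on $S_v$:

$$de^2=-\Gamma\wedge e^3,\qquad de^3=\Gamma\wedge e^2,\qquad d\Gamma=\mathcal K\;{}^2\epsilon .$$

By the Gauss–Bonnet theorem, $4\pi s/a-\mathcal K$ has zero integral. So there is a unique function $\chi$ of zero mean with

$$d{*}d\chi=\Big(\frac{4\pi s}{a}-\mathcal K\Big)\,{}^2\epsilon ,$$

and it depends smoothly on $(q,\mathbf s)$. Define

$$W=\tfrac12(\Gamma+*d\chi),\qquad\text{so that}\qquad dW=\frac{2\pi}{a}\,\mathbf s . \tag{5.1}$$

This is a $U(1)$ connection of Chern number one. For $s=1$ it is, up to sign conventions, the connection of [7]. Under a rotation $\delta_\lambda e^2=\lambda e^3$, $\delta_\lambda e^3=-\lambda e^2$, it changes by $\delta_\lambda W=-\frac12d\lambda$.

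Put $k=a/4\pi G\gamma$, and consider the two-form

$$\mathcal R(\delta_1,\delta_2)=-\frac k{2\pi}\oint_{S_v}\delta_1W\wedge\delta_2W-\frac{\delta\alpha(\delta_1,\delta_2)}{8\pi G\gamma}. \tag{5.2}$$

It depends only on the dyad and on $\mathbf s$ at $S_v$. Both terms are invariant under field independent rotations.

We evaluate it on $\delta_\lambda$. Since $\alpha$ is invariant and $\alpha(\delta_\lambda)=\oint\lambda\,\mathbf s$, Cartan's formula gives $\delta\alpha(\delta_\lambda,\delta)=-\oint\lambda\,\delta\mathbf s$. For the other term, integration by parts and (5.1) give

$$-\frac k{2\pi}\oint\delta_\lambda W\wedge\delta W=-\frac k{4\pi}\oint\lambda\,\delta(dW)=-\frac1{8\pi G\gamma}\oint\lambda\,\delta\mathbf s . \tag{5.3}$$

Hence $\mathcal R(\delta_\lambda,\cdot)=0$ for every function $\lambda$.

Two oriented dyads with the same metric differ by a rotation. So $\mathcal R$ is a two-form on the space of pairs $(q,\mathbf s)$. These pairs are independent of $v$ by Section II, and therefore $\mathcal R$ is the same on every cut.

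It follows that $\Omega_{CS}=\Omega+\mathcal R$ is conserved. It also vanishes on every residual Lorentz transformation, since $\Omega$ and $\mathcal R$ both do. Using (3.11) with $\delta\mathcal S=0$, we arrive at the main result.

**Theorem.** *Let $\mathcal L$ be any covariant Lagrangian, with Holst action (3.3). On the phase space of all WIHs of Wald entropy $\mathcal S\neq0$, the form*

$$\Omega_{CS}(\delta_1,\delta_2)=\Omega_B(\delta_1,\delta_2)-\frac{k}{2\pi}\oint_{S_v}\delta_1W\wedge\delta_2W,\qquad k=\frac{\mathcal S}{\pi\gamma}, \tag{5.4}$$

*is independent of the slice, and the residual Lorentz transformations are gauge. The horizon connection is tied to the bulk flux by*

$$k\,dW=-\frac{\Pi_{23}}{2G}\qquad\text{on }S_v. \tag{5.5}$$

Gauge invariance leaves no freedom in the level. Suppose that $W'$ is another connection on the same bundle, built covariantly from the horizon data. Suppose also that a constant level $k'$ makes the rotations gauge. The computation (5.3) shows that $k'dW'-\mathbf s/2G\gamma$ has zero variation. In particular, it is invariant under every infinitesimal diffeomorphism of the sphere, and so it vanishes. Integrating over the sphere gives $k'=k$.

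For a spherical horizon of (1.1), we have $\chi=0$, and (5.4) reduces to the result of [1]. For the scalar Gauss–Bonnet coupling $R+\eta(\phi)\mathcal G$, the level is

$$k=\frac1{4\pi G\gamma}\oint\big[1+4\eta(\phi)\mathcal K\big]\,{}^2\epsilon .$$

Dynamical Chern–Simons gravity, cubic and quartic curvature terms, and Horndeski theories with fields and couplings smooth at the horizon are covered in the same way.

### Connection variables

The loop approach needs the flux in (5.5) to be a canonical variable. We now show that it is one for non-degenerate Lagrangians $\mathcal L(g,R_{abcd})$.

Let $u$ be the unit normal of a slice and $h$ its metric. Define the spatial tensor $\Psi(X,Y)=-2P(X,u,Y,u)$. The theory is *non-degenerate* if this relation can be solved for the components $R(X,u,Y,u)$. For such theories, Deruelle, Sasaki, Sendouda and Yamauchi ([18], Section III) show that $h$ and $\Psi$ are independent configuration variables with canonical momenta. The only constraints are the Hamiltonian and momentum constraints. We work in the sector where $\Psi$ is positive definite. In general relativity, $\Psi=h$.

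In the time gauge $e_0=u$, the forms $\Sigma_{jk}$ pull back to zero on the slice. So there

$$-\gamma\,\Pi_{jk}=\epsilon_{jki}B_{0i},\qquad B_{0i}=\Psi_{ij}\Sigma_{0j}.$$

The $SU(2)$ flux of (3.3) is therefore dual to the vector density

$$\mathsf E^a_i=\sqrt{\det h}\;\Psi^{ab}e_{bi}.$$

This is a densitised triad for the metric $\hat h$ defined by

$$\det\hat h\;\hat h^{ab}=\det h\;\Psi^{ac}h_{cd}\Psi^{db}. \tag{5.6}$$

The map $(h,\Psi)\mapsto(h,\hat h)$ is pointwise and smoothly invertible. Indeed, $\Psi^a{}_b$ is the positive square root of $(\det\hat h/\det h)\,\hat h^{ac}h_{cb}$. The cotangent lift of this map is a canonical transformation which commutes with spatial diffeomorphisms.

We may now apply Barbero's transformation [5] to $\hat h$ and its momentum. It replaces any canonical pair of this kind by a densitised triad and a conjugate real $SU(2)$ connection, and adds only the Gauss constraint. The triad is $\mathsf E$. The field $h$ and its momentum remain as gauge singlets. No restriction on the slices is needed.

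The $\hat h$-area of a surface with $h$-unit normal $r$ is $\oint|\Psi r|_h\,{}^2\epsilon$, and $\Psi(r,r)=s$. This area equals $4G\mathcal S$ whenever $r$ is an eigenvector of $\Psi$. That happens in two cases of interest.

- On a bifurcation surface, with $X$ tangent to it, $P(r,u,X,\cdot)$ restricts to a boost invariant covector on the normal plane. It therefore vanishes there, and $\Psi(r,X)=0$.
- On a spherically symmetric cut, $\Psi(r,\cdot)$ restricts to an invariant one-form on the sphere, which also vanishes.

Finally, consider any metric that depends pointwise and covariantly on $(h,\Psi)$. Suppose that its area element is $\mathbf s$ on every plane orthogonal to an eigenvector of $\Psi$. Invariance under rotations by $\pi$ about the eigenvectors makes its densitised inverse diagonal in an orthonormal eigenbasis. The area condition then fixes the diagonal entries to be the squared eigenvalues, which is (5.6). We conclude:

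*In a non-degenerate $f(\mathrm{Riemann})$ theory with $\Psi>0$, the flux of (3.3) is a real Ashtekar–Barbero variable. Its metric is singled out by the area condition above. It assigns the area $4G\mathcal S$ to every bifurcation surface and every spherically symmetric cut.*

## VI. Discussions

The relation between the Chern–Simons level and the entropy, found in [1] for spherical horizons of (1.1), extends to every smooth covariant Lagrangian and to horizons without symmetry. The reason is equation (3.9). Once the components of positive weight vanish, the Lagrangian enters the horizon flux only through the two-form $\mathbf s$. The surface gravity drops out at fixed entropy, so extremal and non-extremal horizons carry the same boundary theory.

The scope of the result is limited in three ways.

1. A metric theory has many first order actions, and their Lorentz charges differ. We have constructed one for which (1.2) holds, and shown that it then allows no other level. The canonical argument which singles out its flux is restricted to non-degenerate $f(\mathrm{Riemann})$ theories.
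2. As in [7], the form (5.4) differs from the metric symplectic structure by the conserved horizon two-form $\mathcal R$. We do not claim that $\mathcal R$ vanishes.
3. For a general Lagrangian, condition 4 is part of the definition of the horizon. We have derived it from the field equations only for rotating horizons with the coupling $f(\phi)R$.

The analysis is classical. Equations (5.4) and (5.5) have the form used in the state counting of [3, 7], with the area replaced by $4G\mathcal S$. To carry that counting over, one must still quantise the additional bulk fields and, in degenerate theories, impose their additional constraints.

## References

1. A. Chatterjee, *Non-minimally coupled scalar fields, Holst action and black hole mechanics*, arXiv:0906.2102.
2. A. Ashtekar, A. Corichi and D. Sudarsky, gr-qc/0305044; A. Ashtekar and A. Corichi, gr-qc/0305082.
3. A. Ashtekar, J. Baez, A. Corichi and K. Krasnov, Phys. Rev. Lett. **80** (1998) 904; A. Ashtekar, A. Corichi and K. Krasnov, gr-qc/9905089.
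4. V. Iyer and R. M. Wald, Phys. Rev. D **50** (1994) 846; R. M. Wald, Phys. Rev. D **48** (1993) R3427.
5. S. Holst, Phys. Rev. D **53** (1996) 5966; J. F. Barbero G., Phys. Rev. D **51** (1995) 5507.
6. A. Ashtekar, J. Engle and C. Van Den Broeck, gr-qc/0412003.
7. C. Beetle and J. Engle, *Generic isolated horizons in loop quantum gravity*, arXiv:1007.2768.
8. J. Engle, K. Noui and A. Perez, arXiv:0905.3168; A. Perez and D. Pranzetti, arXiv:1011.2961.
9. N. Bodendorfer and Y. Neiman, *The Wald entropy formula and loop quantum gravity*, arXiv:1304.3025.
10. A. Garg, S. Devdutt and A. Chatterjee, arXiv:2603.25292.
11. A. Chatterjee, S. Devdutt, A. Ghosh and A. Ghosh, *Lorentz charges for Lovelock gravity*, arXiv:2611.34176.
12. A. Coley and D. McNutt, arXiv:1710.08773.
13. E. Ayón-Beato, C. Martínez and J. Zanelli, hep-th/0403228.
14. V. Chandrasekaran, É. É. Flanagan and K. Prabhu, arXiv:1807.11499.
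15. S. Hollands, R. M. Wald and V. G. Zhang, arXiv:2402.00818.
16. E. De Paoli and S. Speziale, arXiv:1804.09685.
17. A. Ashtekar, C. Beetle and J. Lewandowski, gr-qc/0103026.
18. N. Deruelle, M. Sasaki, Y. Sendouda and D. Yamauchi, *Hamiltonian formulation of f(Riemann) theories of gravity*, arXiv:0908.0679.
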